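# Properness of the covering monopole map without closed range, and the covering 10/8 inequality for sofic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato proved that the monopole map on the universal cover of a closed four-manifold is locally strongly proper if the Atiyah–Hitchin–Singer (AHS) complex has closed range. We remove this hypothesis. We also determine exactly when his stronger version, in which only the spinor is compactly supported, holds. For sofic deck groups we then construct finite-dimensional approximations of the monopole map, assuming neither closed range nor invertibility. Their degrees give the covering inequality $b_2^{(2)}\ge\frac{10}{8}|\sigma|$ proposed by Kato.

## 1. Introduction

Let $M$ be a closed connected oriented Riemannian four-manifold with a spin$^c$ structure. Let $X\to M$ be a connected regular cover with infinite deck group $\Gamma$. Fix a smooth solution $(A_0,\psi_0)$ of the Seiberg–Witten equations on $M$ and lift it to $X$.

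Write $H^k=L^2_k$, and let $D$ be the Dirac operator of $A_0$. Let $q:S^+\to i\Lambda^+$ be the usual quadratic map, and $\Pi$ the projection onto $L^2$ harmonic one-forms. The *covering monopole map* [K1, §2] is
$$
\mu(\psi,a)=\big(D\psi+a\cdot(\psi_0+\psi),\ d^+a-q(\psi_0+\psi)+q(\psi_0),\ d^*a,\ \Pi a\big).
$$
It is defined on $H^k(X;S^+\oplus i\Lambda^1)$ and takes values in $H^{k-1}$. A map is *strongly proper* if preimages of bounded sets are bounded and its restriction to each closed ball is proper. For compact $K\subset X$ put
$$
\mathcal H_K=\{(\psi,a)\in H^k:\operatorname{supp}\psi\subset K\},
$$
$$
\mathcal H^0_K=\mathcal H_K\cap\{\operatorname{supp}a\subset K\},\qquad \mathcal S_K=\mathcal H_K\cap\{d^*a=0\}.
$$
Following [K1], $\mu$ is *locally strongly proper* if it is strongly proper on every $\mathcal H_K^0$.

### Previous results

Kato's main theorem [K1, Theorems 1.1 and 4.1] concerns the universal cover and $k\ge3$. It says that $\mu$ is locally strongly proper, and strongly proper on each $\mathcal S_K$, provided that both $d$ on functions and $d^+$ on one-forms have closed range. (The formula displayed in his Theorem 4.1 omits the term $a\cdot\psi_0$. We use the map as defined in his §2.) The hypothesis fails for every infinite amenable group, by [Br]. I know of no later improvement.

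Using [K2], Kato constructs a higher degree when, in addition, $D$ is invertible and $H^+_{(2)}(X)=0$. His goal is the *covering $10/8$ inequality* for spin $M$,
$$
b_2^{(2)}(X)\ge\tfrac{10}{8}|\sigma(M)|. \tag{1}
$$
It leads to his conjecture that $\chi(M)\ge\frac{10}8|\sigma(M)|$ for aspherical spin $M$. However, invertibility of the spin Dirac operator forces $\sigma(M)=0$.

Inequality (1) is known for residually finite fundamental groups ([Bo, Theorem 5], [K1, §1.3]). Bohr also proved $\chi\ge\frac{10}{8}|\sigma|$ when no finite-index subgroup of $\pi_1M$ surjects onto a nonabelian free group, for instance when $\pi_1M$ is amenable [Bo, Theorem 4 and Remark 2]. These proofs apply Furuta's theorem [Fu] to finite covers.

### New results

Let $v(K)$ be the volume of the unit neighbourhood of $K$.

**Theorem A.** *Let $\Gamma$ be any infinite deck group, let $k\ge2$, and let $K\subset X$ be compact.*

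*(a) The map $\mu$ is strongly proper on $\mathcal H^0_K$. Thus it is always locally strongly proper.*

*(b) If $\psi_0\not\equiv0$, then $\mu$ is strongly proper on $\mathcal H_K$, and hence on $\mathcal S_K$.*

*(c) If $\psi_0\equiv0$, then $\mu$ is strongly proper on $\mathcal S_K$ if and only if $d^+:H^k\to H^{k-1}$ has closed range.*

*Whenever properness holds above, $\|\mu(x)\|\le R$ and $v(K)\le v$ imply $\|x\|_{H^k}\le C(R,v)$, with no further dependence on $K$.*

For example, let $M=\Sigma_g\times T^2$ with $g\ge2$, and $X=\mathbf H^2\times\mathbb R^2$. There are no nonzero $L^2$ harmonic one-forms on $X$. Multiplying an $L^2$ harmonic one-form on $\mathbf H^2$ by slowly varying cutoffs on $\mathbb R^2$ shows that $d^+$ does not have closed range. So properness on $\mathcal S_K$ fails at a reducible base point, but holds at the canonical irreducible Kähler solution.

**Theorem B.** *If $M$ is spin and $\Gamma$ is sofic, then*
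$$
b^+_{(2)}(X)\ge-\tfrac18\sigma(M)\qquad\text{and}\qquad b_2^{(2)}(X)\ge\tfrac{10}8|\sigma(M)|.
$$

Sofic groups include all residually finite and all amenable groups. The class is closed under subgroups, direct and free products, and extensions with amenable quotient [ES].

**Corollary C.** *Suppose that $\pi_1M$ is infinite and sofic and that $M$ has a finite spin cover. (The latter holds if the intersection form is even [Bo, Theorem 1].) Then*
$$
\chi(M)+2b_1^{(2)}(\pi_1M)\ge\tfrac{10}8|\sigma(M)|.
$$

Indeed, the left side equals $b_2^{(2)}(\widetilde M)$, and both sides are multiplicative under finite covers.

The recent preprint [OA] states that the $L^2$-Betti numbers of a closed aspherical four-manifold vanish outside degree two. Given that result, Corollary C proves Kato's aspherical conjecture for every sofic fundamental group. Nothing else here depends on [OA].

Non-sofic groups are now known to exist (see [FF]), and I do not prove (1) for them. The degrees used below are those of finite-dimensional approximations. I do not identify them with Kato's $C^*$-algebraic degree.

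### Method for Theorem B

Soficity gives open manifolds which look like $X$ outside a region of small relative volume. One might try to close them up and apply Furuta's theorem, but the known general bounds on the size of null-bordisms are superlinear (see [Li]).

Instead we switch off the nonlinear terms across a collar. This destroys the usual a priori bound. We restore a bound by adding equations, some of them nonlinear, whose number is an arbitrarily small multiple of the volume (Proposition 6).

### Conventions

Rescaling the metric only rescales the variables and components of $\mu$. We therefore assume that $M$ has injectivity radius greater than $100$. Inner products are real, and unmarked norms are $L^2$ norms.

Put $\ell=(d^+,d^*)$, $D_a=D+a\cdot{}$ and $\nabla_a=\nabla_{A_0}+a$. For compactly supported $\Phi$, the Weitzenböck formula reads
$$
\|D_a\Phi\|^2=\|\nabla_a\Phi\|^2+\int\langle\mathcal R\Phi,\Phi\rangle+c_0\int\langle d^+a,q(\Phi)\rangle,\qquad |q(\Phi)|=c_1|\Phi|^2. \tag{2}
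$$
Here $c_0,c_1>0$ depend on normalisations, and $\mathcal R$ is an endomorphism pulled back from $M$. Global Sobolev and elliptic estimates on $X$ follow by summing the local ones.

## 2. A local estimate

The following is a local integral form of the familiar pointwise bound for monopoles. The proof uses test functions of Moser type.

**Lemma 1.** *Let $p\in\{4,6\}$, and let $(\Psi,a)$ be of class $W^{1,p}_{\rm loc}$ on a ball $B(z,2)\subset M$. Put $\varphi=D_a\Psi$ and $\eta=d^+a-q(\Psi)$. Then*
$$
\int_{B(z,1)}|\Psi|^{2p}\le C\int_{B(z,2)}\big(1+|\varphi|^p+|\eta|^p\big),
$$
*with $C$ independent of $z$, $\Psi$ and $a$.*

*Proof.* By approximation we may assume $\Psi$ and $a$ smooth. Take a cutoff $0\le\beta\le1$, compactly supported in $B(z,2)$ and equal to $1$ on $B(z,1)$, with $|d\beta|\le2$. Put
$$
w=\beta^p|\Psi|^{p-2},\qquad u=\beta|\Psi|,\qquad g=w|\nabla_a\Psi|.
$$
Apply (2) to $w\Psi$. The terms $|dw|^2|\Psi|^2$ on the two sides cancel, leaving
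$$
\int\Big(g^2+w\langle dw,d|\Psi|^2\rangle+c_0c_1^2u^{2p}\Big)
=\int\Big(w^2|\varphi|^2+2w\langle\varphi,dw\cdot\Psi\rangle-w^2\langle\mathcal R\Psi,\Psi\rangle-c_0w^2\langle\eta,q(\Psi)\rangle\Big).
$$
Almost everywhere we have
$$
|\Psi|\,dw=(p-2)\,w\,d|\Psi|+p\,u^{p-1}d\beta,\qquad w\,\big|d|\Psi|\big|\le g .
$$
Hence $|\Psi||dw|\le C(g+u^{p-1})$ and $w\langle dw,d|\Psi|^2\rangle\ge-Cgu^{p-1}$. Also $w\le u^{p-2}$. Absorbing the terms that contain $g$ gives
$$
\int u^{2p}\le C\int\big(u^{2p-4}|\varphi|^2+u^{2p-2}(1+|\eta|)\big).
$$
Young's inequality finishes the proof. ∎

## 3. Proof of Theorem A

Let $\mathcal C$ be the $L^2$ closure of the coexact one-forms on $X$. It reduces the Hodge Laplacian $\Delta=dd^*+2d^*d^+$, and $d^+$ vanishes on $\mathcal C^\perp$. With Sobolev norms defined by powers of $1+\Delta$,
$$
2\|d^+a\|^2_{H^{k-1}}=\langle\Delta(1+\Delta)^{k-1}a,a\rangle\qquad(a\in\mathcal C\cap H^k).
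$$
So $d^+$ has closed range exactly when $0\notin\operatorname{spec}(\Delta|_{\mathcal C})$.

If $0$ lies in this spectrum, choose $a_n\in\mathcal C$ with $\|a_n\|=n$ and spectral support in $[0,n^{-2}]$. When $\psi_0=0$, the sequence $\mu(0,a_n)=(0,d^+a_n,0,0)$ is bounded. This proves necessity in (c).

From now on we are in case (a), case (b), or case (c) with closed range.

**Lemma 2.** *Suppose $v(K)\le v$. Every $(\psi,a)$ in the relevant space satisfies*
$$
\|a\|\le C(v)\big(\|\ell a\|+\|\Pi a\|+\|a\cdot\psi_0\|_{L^2(X\setminus K)}\big).
$$

*Proof.* In case (c) this is the spectral gap.

In the other cases fix a ball $O$ of radius less than $1/2$, centred at a point $y\in X$. In case (b) choose it so that $|\psi_0|$ has a positive lower bound on $O$. The translates of $O$ are disjoint, so at most $N=N(v)$ of them meet $K$. Let $\Gamma_K=\{\gamma:\gamma O\cap K=\emptyset\}$.

Fix distinct $\gamma_0,\dots,\gamma_N\in\Gamma$. For every $\gamma$, one of the elements $\gamma\gamma_i$ lies in $\Gamma_K$. Hence there is $\rho=\rho(v)\ge1$ such that the balls $B(\gamma y,\rho)$, $\gamma\in\Gamma_K$, cover $X$.

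We claim that for every $\epsilon>0$ there is $C$ with
$$
\|a\|^2_{B(y,\rho)}\le C\big(\|\ell a\|^2_{B(y,\rho+1)}+\|a\|^2_O\big)+\epsilon\|a\|^2_{B(y,\rho+1)}. \tag{3}
$$
Otherwise there are forms $a_n$, of norm one on $B(y,\rho)$ and bounded in $L^2(B(y,\rho+1))$, with $\ell a_n\to0$ and $a_n|_O\to0$. Interior estimates and Rellich's lemma give a nonzero limit $a$. It satisfies $\Delta a=0$ on the connected set $B(y,\rho+1)$ and vanishes on $O$. This contradicts unique continuation [Ar].

Translate (3) by each $\gamma\in\Gamma_K$ and sum. The overlap of the larger balls is bounded in terms of $\rho$, so the last term is absorbed when $\epsilon$ is small. On the sets $\gamma O$ we have $a=0$ in case (a), and $|a|\le C|a\cdot\psi_0|$ in case (b). ∎

**Bounded preimages.** Let $x=(\psi,a)$, and let $\mu(x)=(\varphi,\eta,f,h)$ have norm at most $R$. All bounds below depend only on $R$, $v$ and the fixed data. The form $Q=q(\psi_0+\psi)-q(\psi_0)$ is supported in $K$, and
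$$
D\psi=\varphi-a\cdot\psi_0-a\cdot\psi,\qquad \ell a=(\eta+Q,\ f). \tag{4}
$$

Cover $K$ by at most $Cv$ unit balls. Apply Lemma 1 with $p=4$ to $\Psi=\psi_0+\psi$. Its error terms are $\varphi$ and $\eta-q(\psi_0)$, which are bounded in $L^4$ on the doubled balls because $H^1\subset L^4$. This bounds $\psi$ in $L^8$. Since $\operatorname{vol}K\le v$, it also bounds $Q$ and $\ell a$ in $L^2\cap L^4$.

Outside $K$ we have $a\cdot\psi_0=\varphi$, so Lemma 2 bounds $a$ in $L^2$. Elliptic estimates bound $a$ in $H^1$ and then in $W^{1,4}$. Thus $a$ is bounded in $L^s$ for each $2\le s<\infty$. By (4), $D\psi$ is bounded in $L^2\cap L^4$, so $\psi$ is also bounded in $H^1\cap W^{1,4}$.

The terms $a\cdot\psi_0$, $a\cdot\psi$ and $Q$ are now bounded in $H^1\cap W^{1,3}$. Therefore (4) bounds $x$ in $H^2$. If $k\ge3$, then $\varphi,\eta,f$ are bounded in $H^2\subset W^{1,3}$, and (4) bounds $x$ in $W^{2,3}\subset L^\infty$. Since $H^j\cap L^\infty$ is an algebra, induction using (4) bounds $x$ in $H^k$.

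**Properness on balls.** Suppose that $x_n=(\psi_n,a_n)$ is bounded in $H^k$ and that $\mu(x_n)$ converges. After passing to a subsequence, $x_n$ converges in $W^{k-1,3}$ near $K$. Multiplication $W^{k-1,3}\times W^{k-1,3}\to H^{k-1}$ is locally continuous for $k\ge2$. So $a_n\cdot\psi_n$ and $Q_n$, which are supported in $K$, converge in $H^{k-1}(X)$.

By (4), $\ell a_n$ converges in $H^{k-1}$ and $a_n\cdot\psi_0$ converges in $L^2(X\setminus K)$. Apply Lemma 2 and the elliptic estimate to differences. This shows that $a_n$ converges in $H^k$. Then $D\psi_n$ converges in $H^{k-1}$. As $\psi_n$ converges in $L^2$, it converges in $H^k$. This proves Theorem A. ∎

## 4. Two topological tools

From now on $M$ is spin, $A_0$ is the spin connection, and $\psi_0=0$. The group $\mathrm{Pin}(2)=S^1\cup jS^1$ acts on spinors by quaternionic scalars. It acts on forms through the representation $\widetilde{\mathbb R}$, on which $S^1$ acts trivially and $j$ acts by $-1$. The monopole map is equivariant [Fu].

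For $V=\mathbb H^s\oplus\widetilde{\mathbb R}^u$ put $w(V)=2s+u$, so that $\det_{\mathbb R}(1-j|V)=2^{w(V)}$. The next lemma is a weak form of Furuta's degree computation.

**Lemma 3.** *If $V$ and $W$ are of this form and there is an equivariant map of unit spheres $S(V)\to S(W)$, then $w(V)\le w(W)$.*

*Proof.* Joining the map with itself gives a map $S(V_{\mathbb C})\to S(W_{\mathbb C})$. Hence the $K$-theory Euler class $\lambda_{-1}W_{\mathbb C}$ vanishes on $S(V_{\mathbb C})$. By the Gysin sequence, $\lambda_{-1}W_{\mathbb C}=\alpha\cdot\lambda_{-1}V_{\mathbb C}$ for a degree $\alpha\in R(\mathrm{Pin}(2))$. Taking characters at $j$ gives $\alpha(j)=2^{w(W)-w(V)}$. This number is an algebraic integer because $j$ has finite order. ∎

The second tool converts an $\ell^2$ bound into an $\ell^\infty$ bound at the cost of few equations. It combines thresholding, as in the study of widths of $\ell^p$ balls [Ts], with the Vandermonde test for sparse vectors.

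**Lemma 4.** *Let $E$ be a finite-dimensional orthogonal representation, let $m\ge1$, and let $t>0$. There is a continuous equivariant map $\Theta:\ell^2(\mathbb N;E)\to E^m$ such that*
$$
\Theta(\xi)=0\ \text{ and }\ \|\xi\|^2\le mt^2\quad\Longrightarrow\quad\sup_\nu|\xi_\nu|\le t .
$$

*Proof.* Put $\theta(e)=\max(0,1-t/|e|)\,e$, with $\theta(0)=0$. Define
$$
\Theta(\xi)=\Big(\sum_{\nu\ge1}\nu^{-s}\,\theta(\xi_\nu)\Big)_{s=0,\dots,m-1}.
$$
Near any point of $\ell^2$, only a fixed finite set of indices contributes, so $\Theta$ is continuous. If $\|\xi\|^2\le mt^2$, then at most $m$ of the vectors $\theta(\xi_\nu)$ are nonzero. Vandermonde matrices with distinct nodes are invertible, so $\Theta(\xi)=0$ forces all these vectors to vanish. ∎

## 5. Finite models of $X$

### 5.1 Construction

Soficity means that there is a sequence of finite sets $I$, each with permutations $i\mapsto i\gamma$ for $\gamma\in\Gamma$, having the following property. For each finite $\Gamma'\subset\Gamma$, the proportion of *$\Gamma'$-good* points tends to one. Here $i$ is $\Gamma'$-good if

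- $i1=i$, and $\gamma\mapsto i\gamma$ is injective on $\Gamma'$;
- $(i\gamma)\gamma'=i(\gamma\gamma')$ for all $\gamma,\gamma'\in\Gamma'$.

Put $n=|I|$. Since $\Gamma$ is infinite, $n\to\infty$. The notation $o(n)$ refers to this sequence.

Let $F\subset X$ be a bounded Borel set mapping bijectively onto $M$, with diameter $d_F$. Let $N_r(F)$ be its open $r$-neighbourhood. Put $\Omega=N_1(F)$ and $\Gamma_1=\{s\in\Gamma:s\Omega\cap\Omega\ne\emptyset\}$. Let $I_0$ be the set of $\Gamma_1$-good points, and define
$$
Z'=(I_0\times\Omega)/\!\sim,\qquad (i,z)\sim(i',z')\iff i'=is\text{ and }z=sz'\text{ for some }s\in\Gamma_1 .
$$
Goodness makes this an equivalence relation. For transitivity, note that $z=ss'z''$ forces $ss'\in\Gamma_1$. The relation is open, has closed graph, and is trivial on each $\{i\}\times\Omega$. Thus $Z'$ is a Hausdorff manifold with a local diffeomorphism to $M$. Pull back the metric and the spin structure, and use path distances on $Z'$.

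The images of the sets $\{i\}\times F$ are disjoint. Call them *tiles*; there are at most $n$. A tile is *$r$-standard* if its identification with $F$ extends to an open embedding $N_r(F)\to Z'$ over $M$ which carries each translate $\gamma F\subset N_r(F)$ onto a tile. We need three facts.

**(M1)** *For fixed $r$, there are $n-o(n)$ tiles that are $r$-standard.*

Choose a finite set $\Gamma'$ with $N_r(F)\subset\Gamma'F$. For all but $o(n)$ points $i$, we have $i\Gamma'\subset I_0$ and $i$ is $\Gamma'\Gamma_1$-good. For these $i$, the formula $\gamma z\mapsto[i\gamma,z]$, with $\gamma\in\Gamma'$ and $z\in\Omega$, is well defined and injective. It gives the required embedding.

**(M2)** *If $r>s+d_F$, the $s$-neighbourhood of an $r$-standard tile is the image of $N_s(F)$. It is covered by $(r-s-d_F)$-standard tiles.*

The first assertion follows from uniqueness of path lifting. For the second, if $\gamma F$ meets $N_s(F)$, then $N_{r-s-d_F}(\gamma F)\subset N_r(F)$.

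**(M3)** *For fixed $r$, the complement of the union of the $r$-standard tiles has volume $o(n)$.*

By (M1) and (M2), this complement lies in the images of $o(n)$ of the sets $\{i\}\times\Omega$.

### 5.2 Small eigenvalues

All dimensions and traces in this subsection are real. For $l\in\{D,\ell\}$, put $e_l^+=\dim_\Gamma\ker l$ and $e_l^-=\dim_\Gamma\ker l^*$, using $L^2$ kernels on $X$. Atiyah's theorem [At] equates $\Gamma$-indices on $X$ with indices on $M$. Together with Hodge theory and $b_0^{(2)}(X)=0$, it gives
$$
e_D^+-e_D^-=-\tfrac14\sigma(M),\qquad e_\ell^-=b^+_{(2)}(X),\qquad b_2^{(2)}(X)=2b^+_{(2)}(X)-\sigma(M). \tag{5}
$$

**Lemma 5.** *For each $\delta\in(0,1)$ there are $\lambda>0$ and $r>20+d_F$ such that the following holds for large $n$. Let $Y$ be the union of the $r$-standard tiles, let $Y_s$ be its open $s$-neighbourhood, and put $Z=Y_{10}$.*

*(i) For $l\in\{D,\ell\}$, let $\mathcal L_l$ be the span of the Dirichlet eigensections of $ll^*$ on $Z$ with eigenvalue at most $\lambda^2$. Then $\dim\mathcal L_l\le n(e_l^-+\delta)$.*

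*(ii) There is a finite-dimensional $\mathrm{Pin}(2)$-invariant space $V$ of smooth positive spinors supported in $Y$ such that*
$$
\dim V\ge n(e_D^+-\delta),\qquad \|D\kappa\|\le\tfrac\lambda2\|\kappa\|\quad(\kappa\in V).
$$

The Dirichlet operator is defined by the form $\|l^*u\|^2$ on $H_0^1(Z)$. By (M2), $Z$ is relatively compact in $Z'$. The spectrum is therefore discrete, and no regularity of $\partial Z$ is needed.

*Proof.* We use the finite propagation method of [CGT]. On $X$ or on $Z'$, let $\bar l$ be the closure of $l$ on compactly supported smooth sections. The operator
$$
\mathbb D=\begin{pmatrix}0&\bar l^{\,*}\\ \bar l&0\end{pmatrix}
$$
is self-adjoint. Take an even smooth function $g\ge0$ of integral one, supported in $[-\frac12,\frac12]$. Put
$$
f(s)=\int g(t)\cos(st)\,dt,\qquad J_\rho=f(\rho\mathbb D).
$$
Then $f$ is a Schwartz function with $|f|\le1$, $|f(s)-1|\le|s|$ and $|sf(s)|\le C_f$. The operator $J_\rho$ preserves the two summands.

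On $X$, waves for $\mathbb D$ travel with speed at most one. If $u\in L^2$ is supported in $F$, then $J_\rho u$ is smooth with compact support in $N_\rho(F)$. A compactly supported wave transplanted to $Z'$ solves the wave equation there. By uniqueness, $J_\rho$ on sections supported in a $\rho$-standard tile is the transplant of $J_\rho$ on $X$. The same holds for $J_\rho^2$ and $2\rho$-standard tiles.

Let $1_F^\pm$ denote multiplication by the indicator function of $F$ on the first and second summands respectively. On $X$,
$$
\tau^\pm(\rho):=\|J_\rho1_F^\pm\|^2_{HS}=\int f(\rho s)^2\,d\omega^\pm(s),
$$
where $\omega^\pm$ are the spectral measures for the $\Gamma$-trace. They have polynomial growth and mass $e_l^\pm$ at $0$. Consequently
$$
\lim_{\rho\to\infty}\tau^\pm(\rho)=e_l^\pm,\qquad \|J_\rho^21_F^+\|_{HS}^2\ge e_l^+ . \tag{6}
$$

(i) Choose $\rho$, and then $\lambda<1/\rho$, so that $(1-\rho\lambda)^{-2}\tau^-(\rho)\le e_l^-+\delta$ for both operators. Put $r=\rho+20+d_F$. Then $Z$ is covered by $\rho$-standard tiles.

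Extend $u\in\mathcal L_l$ by zero. It lies in the domain of $\mathbb D$, and
$$
\|J_\rho u-u\|\le\rho\|l^*u\|\le\rho\lambda\|u\|.
$$
Summing over an orthonormal basis gives
$$
(1-\rho\lambda)^2\dim\mathcal L_l\le\|J_\rho1_Z^-\|^2_{HS}\le n\tau^-(\rho).
$$

(ii) Take $l=D$, and put $e=e_D^+$ and $\epsilon=\delta/(2e+2)$. Choose $\rho'$ so large that $\tau^+(\rho')\le e+1$ and $C_f/(\rho'\sqrt\epsilon)\le\lambda/2$. Let $Y'$ be the union of the $(r+2\rho'+d_F)$-standard tiles. Its $\rho'$-neighbourhood lies in $Y$.

On positive spinors, consider $A=1_{Y'}J_{\rho'}^21_{Y'}$. We have $0\le A\le1$ and $\operatorname{tr}A\le n(e+1)$. For $n-o(n)$ of the tiles, the $2\rho'$-neighbourhood lies in $Y'$. Hence (6) gives
$$
\operatorname{tr}A^2=\|A\|_{HS}^2\ge ne-o(n).
$$
Let $V'$ be the spectral subspace of $A$ for $[\epsilon,1]$. For large $n$,
$$
\dim V'\ge\operatorname{tr}A^2-\epsilon\operatorname{tr}A\ge n(e-\delta).
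$$
Each $u\in V'$ is supported in $Y'$ and satisfies
$$
\|J_{\rho'}u\|\ge\sqrt\epsilon\,\|u\|,\qquad \|DJ_{\rho'}u\|\le (C_f/\rho')\|u\|.
$$
All these operators commute with $\mathrm{Pin}(2)$, so $V=J_{\rho'}V'$ has the required properties. ∎

## 6. Proof of Theorem B

Fix $\delta\in(0,1)$ and take $\lambda,Y,Z,V$ from Lemma 5. We introduce two further parameters, $t>0$ and $h\in(0,1)$, to be chosen independently of $n$. Constants $C$ may depend on $M$, $X$ and $\lambda$, but not on $n$, $t$ or $h$.

### 6.1 The augmented map

For $x=(\psi,a)$, put $Lx=(D\psi,\ell a)$ and $c(x)=(a\cdot\psi,-q(\psi),0)$. The monopole equations are $Lx+c(x)=0$.

Let $P$ be the $L^2(Z)$ projection onto $\mathcal L=\mathcal L_D\oplus\mathcal L_\ell$. Using the Dirichlet operator on the complement of $\mathcal L$, define $G=L^*(LL^*)^{-1}(1-P)$. It preserves the splitting into spinors and forms, and
$$
LG=1-P,\qquad\|G\|_{L^2\to L^2}\le\lambda^{-1}. \tag{7}
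$$
Let $\mathcal Y=H^2_0(Z;S^-\oplus i\Lambda^+\oplus i\Lambda^0)$. For $(y,\kappa)\in\mathcal Y\oplus V$, set
$$
x=x(y,\kappa)=Gy+(\kappa,0).
$$
By interior regularity, this defines a continuous linear map into $L^2(Z)\cap H^3_{\rm loc}(Z)$. In particular $x$ is a continuous section. We make three further choices.

*A cutoff and a collar.* Take $\beta\in C_c^\infty(Y_4)$ with $0\le\beta\le1$ and $\beta=1$ on $Y_3$. Let $T=\overline{Y_4}\setminus Y_1$, a compact set. If $T$ is empty, suprema over it are taken to be zero.

*A fine net in the collar.* Let $\mathcal N\subset T$ be a maximal $h$-separated set. The balls of radius $h/2$ about its points are disjoint and miss $Y$. By (M3),
$$
|\mathcal N|=o(n)\quad\text{for fixed }h. \tag{8}
$$

*Local Fourier coefficients.* Let $\{z_\alpha\}$ be a maximal $1$-separated subset of $\overline{Y_4}$, and write $B_\alpha(s)=B(z_\alpha,s)$. There are at most $Cn$ indices $\alpha$, and the balls $B_\alpha(1)$ cover $\overline{Y_4}$. The balls $B_\alpha(5)$ lie in $Z$, have bounded overlap, and are isometric to balls in $M$.

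On each $B_\alpha(5)$ use normal coordinates and a radially parallel spin frame. Then $x$ takes values in $E=\mathbb H\oplus\widetilde{\mathbb R}^4$, and $w(E)=6$. Fix a cutoff $\zeta$ on $\mathbb R^4$, equal to $1$ on $B(0,4)$ and compactly supported in $B(0,5)$. Expand $\zeta x$, in each chart, in the real trigonometric basis of $(\mathbb R/10\mathbb Z)^4$. List all the coefficients as one sequence $\hat x\in\ell^2(\mathbb N;E)$.

The map $x\mapsto\hat x$ is equivariant. Parseval's identity and the convergence of $\sum_{\xi\in\mathbb Z^4}(1+|\xi|^2)^{-3}$ give
$$
\|\hat x\|_{\ell^2}\le C\|x\|_{L^2(Z)},\qquad \|\zeta x\|_{H^{-3}}\le C\|\hat x\|_{\ell^\infty}\ \text{ in each chart}. \tag{9}
$$

Let $\Theta$ be the map of Lemma 4, with threshold $t$ and $m=\lceil\delta n\rceil$. Put $W=\mathcal L\oplus E^m\oplus E^{\mathcal N}$. Define a continuous equivariant map $\Phi:\mathcal Y\oplus V\to\mathcal Y\oplus W$ by
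$$
\Phi(y,\kappa)=\big(y+N(y,\kappa),\ Py,\ \Theta(\hat x),\ x|_{\mathcal N}\big),\qquad N(y,\kappa)=\beta c(x)+L(\kappa,0).
$$
Since $H^3$ is an algebra, $N$ takes bounded sets to bounded subsets of $H^3$ with a fixed compact support. So $N$ is a compact map into $\mathcal Y$. By (7), every zero of $\Phi$ satisfies
$$
Lx+\beta c(x)=0. \tag{10}
$$

### 6.2 The a priori estimate

**Proposition 6.** *One can choose $t$ and $h$, independently of $n$, with the following property. If $\Phi(y,\kappa)=0$ and $\sup_T|x|\le1$, then*
$$
\sup_T|x|\le\tfrac12\qquad\text{and}\qquad\|y\|_{H^2}+\|\kappa\|\le R_n,
$$
*where $R_n>0$ does not depend on $(y,\kappa)$.*

*Proof.* **Step 1: the spinor is locally bounded.** If $z\in Y_1$, then $\beta=1$ on $B(z,2)$, and (10) is the monopole equation there. Lemma 1 with $p=6$ gives $\|\psi\|_{L^{12}(B(z,1))}\le C$. On $T$ we have $|\psi|\le1$ by assumption. Therefore
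$$
\|\psi\|_{L^{12}(B_\alpha(4)\cap Y_4)}\le C\quad\text{for every }\alpha. \tag{11}
$$

**Step 2: a bound proportional to the volume.** By (10) and (11), $\|\ell a\|=\|\beta q(\psi)\|\le C\sqrt n$. Since $Py=0$, the form component of $y$ is $\ell a$. Thus (7) gives $\|a\|\le C\sqrt n$. By (11), Sobolev's inequality and the interior elliptic estimate,
$$
\|\beta a\cdot\psi\|^2\le\sum_\alpha\|a\|^2_{L^4(B_\alpha(1))}\|\beta\psi\|^2_{L^4(B_\alpha(1))}\le C\big(\|a\|^2+\|\ell a\|^2\big)\le Cn .
$$
The spinor component of $y$ is $-\beta a\cdot\psi-D\kappa$. So (7) and Lemma 5(ii) give
$$
\|\psi-\kappa\|\le C\sqrt n+\tfrac12\|\kappa\|.
$$
Since $\kappa$ is supported in $Y$, (11) gives
$$
\|\kappa\|\le\|\psi\|_{L^2(Y)}+\|\psi-\kappa\|\le C\sqrt n+\tfrac12\|\kappa\|.
$$
Hence $\|\kappa\|+\|x\|\le C\sqrt n$. By (9), $\|\hat x\|_{\ell^2}^2\le C_1n$, with $C_1$ independent of $n$, $t$ and $h$.

**Step 3: uniform local bounds.** Choose $t=\sqrt{C_1/\delta}$. Then $\|\hat x\|_{\ell^2}^2\le mt^2$ and $\Theta(\hat x)=0$. Lemma 4 and (9) give $\|\zeta x\|_{H^{-3}}\le Ct$ in every chart.

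For $l\in\{D,\ell\}$ and $s\in\{2,3\}$, a local parametrix gives the standard estimate
$$
\|u\|_{W^{1,6}(B_\alpha(s))}\le C\big(\|lu\|_{L^6(B_\alpha(s+1))}+\|\zeta u\|_{H^{-3}}\big).
$$
The constant is uniform because the charts come from a compact family of charts on $M$.

Apply this estimate to $a$ with $s=3$. By (10) and (11), the norm of $a$ in $W^{1,6}(B_\alpha(3))$, and hence in $L^\infty(B_\alpha(3))$, is at most $C(1+t)$. Then $D\psi=-\beta a\cdot\psi$ has norm at most $C(1+t)$ in $L^6(B_\alpha(3))$. Now apply the estimate to $\psi$ with $s=2$. Morrey's inequality yields
$$
\|x\|_{C^{1/3}(B_\alpha(2))}\le C\|x\|_{W^{1,6}(B_\alpha(2))}\le C_2(1+t). \tag{12}
$$

**Step 4: improvement on the collar.** Each $z\in T$ lies in some $B_\alpha(1)$ and is within distance $h$ of a point of $\mathcal N$. That point lies in $B_\alpha(2)$, and $x$ vanishes there. So $|x(z)|\le C_2(1+t)h^{1/3}$. Choose $h$ so that this is at most $\frac12$.

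**Step 5: the remaining bound.** In this step constants may depend on $n$. By (12), $x$ is bounded in $W^{1,6}$ near $\operatorname{supp}\beta$. This space is an algebra, so (10) bounds $x$ in $W^{2,6}$ on a smaller neighbourhood of $\operatorname{supp}\beta$. Hence $\beta c(x)$ is bounded in $H^2$. By Step 2, $\kappa$ is bounded in the finite-dimensional space $V$. Thus $y=-N(y,\kappa)$ is bounded in $H^2$. ∎

### 6.3 Finite-dimensional approximation and the degree

The formula
$$
\|(y,\kappa)\|_*=\max\Big\{\sup_T|x(y,\kappa)|,\ \frac{\|y\|_{H^2}+\|\kappa\|}{2R_n}\Big\}
$$
defines an invariant norm on $\mathcal Y\oplus V$, equivalent to the original one. By Proposition 6, $\Phi$ has no zero on its unit sphere.

We now argue as in [Fu, BF]. Choose increasing finite-dimensional invariant subspaces $U_s\subset\mathcal Y$ with dense union, and let $p_s$ be the orthogonal projections onto them. Replacing $N$ by $p_sN$ gives equivariant maps
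$$
\Phi_s:U_s\oplus V\to U_s\oplus W .
$$
Suppose that infinitely many $\Phi_s$ have a zero $(y_s,\kappa_s)$ on the unit sphere. Since $N$ is compact and $p_s\to1$ strongly, a subsequence of $y_s=-p_sN(y_s,\kappa_s)$ converges. A further subsequence of $\kappa_s$ converges too. The limit is a zero of $\Phi$ on the unit sphere, which is a contradiction.

So for large $s$, radial normalisation of $\Phi_s$ gives a $\mathrm{Pin}(2)$-map
$$
S(U_s\oplus V)\longrightarrow S(U_s\oplus W).
$$
Lemma 3 gives $w(V)\le w(W)$. For a space of spinors, $w$ is half the real dimension. For a space of forms, it is the real dimension. By Lemma 5,
$$
\tfrac n2(e_D^+-\delta)\le\tfrac n2(e_D^-+\delta)+n(e_\ell^-+\delta)+6\big(\lceil\delta n\rceil+|\mathcal N|\big).
$$
Divide by $n$ and let $n\to\infty$, keeping $\delta$ fixed, and with it $\lambda$, $r$, $t$ and $h$. By (5) and (8),
$$
-\tfrac18\sigma(M)\le b^+_{(2)}(X)+8\delta .
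$$
Since $\delta$ was arbitrary, $b^+_{(2)}(X)\ge-\frac18\sigma(M)$. By (5), $b_2^{(2)}(X)\ge-\frac{10}8\sigma(M)$. Applying this to both orientations of $M$ proves Theorem B. ∎
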